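\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\PM}{\mathcal P(M)}
\newcommand{\mueq}{\mu_{\mathrm{eq}}}

\title[Concentration for Coulomb gases by truncation]{Concentration for Coulomb gases on compact manifolds\\ by truncation of the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of García-Zelada's concentration inequality, in Kantorovich--Wasserstein distance, for the empirical measure of a Coulomb gas on a compact Riemannian manifold. It covers every dimension $d\geq2$, with or without an external potential, and gives the same explicit constants. The original proof spreads out each charge by the heat flow. Here we compose the Green function with a concave cutoff. The chain rule shows that the result is, up to a small constant, the potential of a smooth probability measure carried by a small ball. No heat kernel, spectral theory or stochastic calculus is needed.
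\end{abstract}

\maketitle

\section{Introduction}

This note is about the concentration inequality proved by García-Zelada in \cite{GZ} for Coulomb gases on manifolds. We first recall the model and the statements, and then explain how our proof differs from the earlier ones.

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $d\geq 2$, whose volume measure $\sigma$ has total mass one. We write $d_g$ for the distance, $\Delta=\operatorname{div}\nabla$ for the Laplace--Beltrami operator and $\PM$ for the set of probability measures on $M$ with the weak topology. The Green function $G:M\times M\to(-\infty,\infty]$ is symmetric, continuous, smooth off the diagonal and infinite on it. Each $G_x=G(x,\cdot)$ is integrable, has mean zero and solves $\Delta G_x=1-\delta_x$. That is,
\begin{equation}\label{eq:green}
\int_M G_x\,d\sigma=0
\qquad\text{and}\qquad
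\int_M G_x\,\Delta f\,d\sigma=\int_M f\,d\sigma-f(x)\quad\text{for all } f\in C^2(M).
\end{equation}
See \cite[Chapter 4]{Aubin} for its construction. We take no other property of $G$ for granted. By compactness, $m=-\min G$ is finite.

For $n\geq2$, the energy and the empirical measure of $\vec x=(x_1,\dots,x_n)\in M^n$ are
\[
H_n(\vec x)=\frac1{n^2}\sum_{i<j}G(x_i,x_j)
\qquad\text{and}\qquad
i_n(\vec x)=\frac1n\sum_{i=1}^n\delta_{x_i}.
\]
The Coulomb gas at inverse temperature $\beta_n\geq0$ is the probability measure
\begin{equation}\label{eq:gibbs}
d\mathbb P_n=\frac1{Z_n}e^{-\beta_nH_n}\,d\sigma^{\otimes n},
\end{equation}
where $Z_n$ is the normalizing constant. When $\beta_n/n\to\infty$, the large deviation principle of \cite{GZldp} shows that $i_n$ concentrates near $\sigma$. The main theorem of \cite{GZ} quantifies this for each $n$ in the distance
\[
W_1(\mu,\nu)=\inf_\Pi\int_{M\times M}d_g\,d\Pi=\sup_f\int_M f\,d(\mu-\nu).
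\]
Here $\Pi$ runs over the couplings of $\mu$ and $\nu$, and $f$ over the $1$-Lipschitz functions. The two expressions agree by Kantorovich--Rubinstein duality \cite[Theorem 1.14]{Villani}. To treat all dimensions together, put
\[
\eta_n(C)=
\begin{cases}
\dfrac{\log n}{8\pi n}+\dfrac Cn&\text{if } d=2,\\[2ex]
\dfrac{C}{n^{2/d}}&\text{if } d\geq3.
\end{cases}
\]

\begin{theorem}[Concentration around the volume measure, {\cite[Theorem 1.1]{GZ}}]\label{thm:main}
There is a constant $C>0$, depending only on $(M,g)$, such that for all $n\geq2$, $\beta_n\geq0$ and $r\geq0$,
\[
\mathbb P_n\big(W_1(i_n,\sigma)\geq r\big)\leq\exp\Big(-\beta_n\frac{r^2}4+\beta_n\eta_n(C)\Big).
\]
\end{theorem}

Our argument also gives the version with an external potential. Write
\[
\E(\mu)=\int_{M\times M}G(x,y)\,d\mu(x)\,d\mu(y)
\]
when $\mu$ is a probability measure or a signed measure with bounded density. The relative entropy $D(\mu\|\sigma)$ is $\int_M p\log p\,d\sigma$ if $\mu=p\sigma$, and $\infty$ if $\mu$ has no density.

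\begin{theorem}[Concentration in an external potential, {\cite[Theorem 1.2]{GZ}}]\label{thm:potential}
Let $V\in C^2(M)$ and set
\[
H_n^V(\vec x)=H_n(\vec x)+\frac1n\sum_{i=1}^nV(x_i),
\qquad
H^V(\mu)=\frac12\E(\mu)+\int_MV\,d\mu.
\]
The functional $H^V$ has exactly one minimizer $\mueq$ in $\PM$. Define $\mathbb P_n$ by \eqref{eq:gibbs} with $H_n^V$ in place of $H_n$. There is a constant $C>0$, depending only on $(M,g)$ and $V$, such that for all $n\geq2$, $\beta_n\geq0$ and $r\geq0$,
\[
\mathbb P_n\big(W_1(i_n,\mueq)\geq r\big)\leq\exp\Big(-\beta_n\frac{r^2}4+nD(\mueq\|\sigma)+\beta_n\eta_n(C)\Big).
\]
\end{theorem}

Like \cite{GZ}, we use the scheme of Chafaï, Hardy and Maïda \cite{CHM}, which builds on \cite{MMS} and \cite{RS}: regularize the empirical measure, bound its distance to equilibrium by its energy, and bound $Z_n$ by Jensen's inequality. Nearly all the work lies in the regularization. In \cite{GZ} it is done with the heat kernel. This calls for short-time and large-time estimates of that kernel, its expansion on the diagonal, a spectral argument expressing $G$ as a time integral, and Itô's formula for the radial part of Brownian motion. The shortest version that we know is Steinerberger's \cite{Steinerberger}. It also runs the heat flow, and it combines spectral calculus with Aronson's Gaussian bound and the classical pointwise bound on $G$. It controls the stronger distance $W_2$, with unspecified multiplicative constants.

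Of these ingredients we keep only the pointwise bound on $G$, and we include its proof. The rest is replaced by one use of the chain rule. Since $\Delta G_x=1$ away from $x$, a smooth function $\phi$ satisfies there
\[
1-\Delta\,\phi(G_x)=\big(1-\phi'(G_x)\big)-\phi''(G_x)\,|\nabla G_x|^2 .
\]
If $\phi(s)$ is a concave smoothing of $\min(s,L)$, the right-hand side is a probability density which vanishes where $G_x\leq L$. We take it as the regularization of $\delta_x$. Its potential is $\phi(G_x)$ plus a constant, so it is known from the start and need not be estimated.

The idea has several precedents. Bounding a Coulomb energy from below by smearing the charges goes back to Onsager \cite{Onsager}. In Euclidean space, Petrache and Serfaty \cite{PS} smear them by truncating the kernel. On manifolds, Ni \cite{Ni} proves mean value formulas on level sets of a positive Green function, and Stuart \cite{Stuart} uses such level sets to prove electrostatic inequalities in the asymptotically Euclidean case. On compact harmonic manifolds, where $G$ is radial, Beltrán, de la Torre and Lizarte \cite{BTL} smear the charges over geodesic balls. They apply a mean value inequality once in each variable, as we do in \eqref{eq:pair}. What we add is the observation that a smooth truncation works on every compact manifold, because the background charge contributes the term $1-\phi'(G_x)$, which has the right sign.

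Section \ref{sec:comparison} contains the energy-distance comparison, which we need only for smooth densities. The regularization is carried out in Section \ref{sec:truncation}, and both theorems are deduced in Section \ref{sec:proof}. The letter $C$ denotes positive constants that may change from line to line. They depend only on $(M,g)$, and also on $V$ in the proof of Theorem \ref{thm:potential}.

\section{Energy-distance comparison for smooth densities}\label{sec:comparison}

The following integration by parts is standard, and it is the one used in \cite{CHM,GZ}.

\begin{lemma}[Energy controls distance]\label{lem:comparison}
Let $\mu,\nu\in\PM$ satisfy $\mu-\nu=-(\Delta u)\sigma$ for some $u\in C^\infty(M)$. Then
\[
W_1(\mu,\nu)^2\leq\E(\mu-\nu).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:green}, $\E(\mu-\nu)=-\int_Mu\,\Delta u\,d\sigma=\|\nabla u\|_{L^2}^2$. A $1$-Lipschitz function $f$ has a weak gradient with $|\nabla f|\leq1$, so
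\[
\int_Mf\,d(\mu-\nu)=\int_M\langle\nabla f,\nabla u\rangle\,d\sigma\leq\|\nabla u\|_{L^2}.\qedhere
\]
\end{proof}

It remains to replace an empirical measure by a nearby smooth one whose energy is controlled by $H_n$.

\section{Regularization of the energy by truncation}\label{sec:truncation}

\subsection{Size of the Green function}

The height of the truncation is dictated by the following classical bound (compare \cite[Theorem 4.13]{Aubin}). We give a proof for completeness, and because the coefficient of the logarithm matters.

\begin{lemma}[Pointwise upper bound]\label{lem:size}
There is $A>0$ such that $G(x,y)\leq\Phi(d_g(x,y))$ for all $x\neq y$, where
\[
\Phi(s)=A-\frac1{2\pi}\log s\quad\text{if } d=2,
\qquad\qquad
\Phi(s)=As^{2-d}\quad\text{if } d\geq3.
\]
\end{lemma}

\begin{proof}
Fix $s_0>0$ smaller than the injectivity radius, and a smooth $\chi:[0,\infty)\to[0,\infty)$ with $\chi(s)=1+s$ near $0$ and $\chi(s)=0$ for $s\geq s_0$. Let $\omega$ be the area of the unit sphere of $\mathbb R^d$. Given $x\in M$, put $\ell=d_g(x,\cdot)$ and
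\[
w=\frac1\omega\int_\ell^\infty\chi(s)\,s^{1-d}\,ds\geq0 .
\]
This function is smooth away from $x$. On $\{0<\ell\leq s_0\}$, normal coordinates give $|\nabla\ell|=1$ and $\Delta\ell=(d-1)/\ell+O(\ell)$, uniformly in $x$. The flux of $\nabla w$ out of the ball $B(x,s)$ tends to $-1$ as $s\to0$. Hence, as distributions,
\[
\Delta w=h-\delta_x,\qquad\text{where}\qquad h=-\frac{\chi'(\ell)+\chi(\ell)\,O(\ell)}{\omega\,\ell^{d-1}}\in L^1(\sigma).
\]
Since $\chi'=1$ near $0$, the function $h$ is negative for small $\ell$. Thus $h\leq C$ on $M\setminus\{x\}$, uniformly in $x$.

Let $y\neq x$. The functions $w$ and $G_y+m$ are singular at different points, so a partition of unity justifies Green's identity $\langle\Delta w,G_y+m\rangle=\langle w,\Delta G_y\rangle$. It reads
\[
G(x,y)+m=w(y)-\int_Mw\,d\sigma+\int_M(G_y+m)\,h\,d\sigma.
\]
As $G_y+m$ is non-negative with integral $m$, we obtain $G(x,y)\leq w(y)+Cm$. Finally, $w\leq C-\frac1{2\pi}\log\ell$ if $d=2$, and $w\leq C\ell^{2-d}$ if $d\geq3$. Since $\ell$ is bounded, the lemma follows.
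\end{proof}

\subsection{Distance and energy of the regularized measure}

\begin{theorem}[Regularization by truncation]\label{thm:truncation}
For every $\eps\in(0,1]$ and $\mu\in\PM$ there is a probability measure $\mu^\eps=(1-\Delta u)\sigma$, with $u\in C^\infty(M)$, such that
\begin{align}
W_1(\mu,\mu^\eps)&\leq\eps,\label{eq:distance}\\
\E(\mu^\eps)&\leq\int_{M\times M}\min\big(G,\Phi(\eps)+1\big)\,d\mu\,d\mu+C\eps^2,\label{eq:energy}\\
\int_MV\,d\mu^\eps&\leq\int_MV\,d\mu+C\eps^2\|\Delta V\|_\infty\qquad\text{for all } V\in C^2(M).\label{eq:V}
\end{align}
\end{theorem}

The last inequality is needed only for Theorem \ref{thm:potential}.

\begin{proof}
Let $L=\Phi(\eps)$. Choose a smooth concave $\phi:\mathbb R\to\mathbb R$ which is the identity on $(-\infty,L]$ and is constant on $[L+1,\infty)$, and let $\phi(\infty)$ be that constant. Then
\[
0\leq\phi'\leq1\qquad\text{and}\qquad\min(s,L)\leq\phi(s)\leq\min(s,L+1).
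\]
The symmetric kernel $K=\phi\circ G$ is constant near the diagonal, so it is smooth on $M\times M$. Put $K_x=K(x,\cdot)$ and $\rho_x=1-\Delta K_x$. The smooth function $\rho_x$ has integral one, and away from $x$
\[
\rho_x=\big(1-\phi'(G_x)\big)-\phi''(G_x)\,|\nabla G_x|^2\geq0.
\]
It vanishes where $G_x\leq L$, hence outside $B(x,\eps)$ by Lemma \ref{lem:size}. Define
\[
u=\int_MK_x\,d\mu(x),\qquad\mu^\eps=(1-\Delta u)\sigma=\Big(\int_M\rho_x\,d\mu(x)\Big)\sigma .
\]
The coupling $\rho_x(y)\,d\mu(x)\,d\sigma(y)$ of $\mu$ and $\mu^\eps$ proves \eqref{eq:distance}.

Let $c_x=\int_M(G_x-K_x)\,d\sigma=-\int_MK_x\,d\sigma$. We have $0\leq G_x-K_x\leq(G_x-L)_+$, so Lemma \ref{lem:size} and Fubini's theorem give
\begin{equation}\label{eq:c}
0\leq c_x\leq\int_M\big(\Phi(d_g(x,y))-\Phi(\eps)\big)_+\,d\sigma(y)=\int_0^\eps|\Phi'(s)|\,\sigma(B(x,s))\,ds\leq C\eps^2,
\end{equation}
because $|\Phi'(s)|\leq Cs^{1-d}$ and $\sigma(B(x,s))\leq Cs^d$. By \eqref{eq:green} with $f=K_x$, the potential of $\rho_x$ is
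\[
\int_MG_z\,\rho_x\,d\sigma=K(x,z)+c_x\qquad\text{for all } x,z\in M.
\]
We use this identity twice, with $K\leq G$ in between:
\begin{equation}\label{eq:pair}
\begin{split}
\int_{M\times M}G(z,z')\,\rho_x(z')\rho_y(z)\,d\sigma(z')\,d\sigma(z)
&=\int_MK_x\,\rho_y\,d\sigma+c_x\\
&\leq\int_MG_x\,\rho_y\,d\sigma+c_x
=K(x,y)+c_y+c_x.
\end{split}
\end{equation}
Integrating against $d\mu(x)\,d\mu(y)$ gives \eqref{eq:energy}, by \eqref{eq:c} and $K\leq\min(G,L+1)$.

Lastly, an integration by parts and \eqref{eq:green} with $f=V$ give
\[
\int_MV\rho_x\,d\sigma-V(x)=\int_M(G_x-K_x)\,\Delta V\,d\sigma\leq c_x\|\Delta V\|_\infty,
\]
which implies \eqref{eq:V}.
\end{proof}

We now apply this regularization at the scale $n^{-1/d}$.

\section{Proof of the concentration inequalities}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\vec x\in M^n$, $\mu=i_n(\vec x)$ and $\eps=n^{-1/d}$. The integral in \eqref{eq:energy} is an average over the $n^2$ pairs $(i,j)$. Bound its terms by $G(x_i,x_j)$ if $i\neq j$, and by $\Phi(\eps)+1$ if $i=j$. This gives
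\begin{equation}\label{eq:empirical}
\frac12\E(\mu^\eps)\leq H_n(\vec x)+\frac{\Phi(\eps)+1}{2n}+C\eps^2\leq H_n(\vec x)+\eta_n(C),
\end{equation}
since $\Phi(\eps)=A+\frac1{4\pi}\log n$ if $d=2$, and $\Phi(\eps)=An^{1-2/d}$ if $d\geq3$. Every $G_x$ has mean zero, so $\E(\mu^\eps-\sigma)=\E(\mu^\eps)$. By \eqref{eq:distance} and Lemma \ref{lem:comparison},
\[
\frac14W_1(\mu,\sigma)^2\leq\frac12W_1(\mu,\mu^\eps)^2+\frac12W_1(\mu^\eps,\sigma)^2\leq\frac{\eps^2}2+\frac12\E(\mu^\eps)\leq H_n(\vec x)+\eta_n(C).
\]
Since $\int H_n\,d\sigma^{\otimes n}=0$, Jensen's inequality gives $Z_n\geq1$. On the event $\{W_1(i_n,\sigma)\geq r\}$, the density of $\mathbb P_n$ with respect to the probability measure $\sigma^{\otimes n}$ is therefore at most $\exp(-\beta_nr^2/4+\beta_n\eta_n(C))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Replacing $G$ by $\min(G,k)$ and letting $k\to\infty$ shows that $H^V$ is an increasing limit of continuous functions on the compact space $\PM$. It is thus lower semicontinuous, and it is finite at $\sigma$. So it has a minimizer $\nu$, and $\E(\nu)<\infty$. We claim that
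\begin{equation}\label{eq:transport}
\frac12W_1(\mu,\nu)^2\leq H^V(\mu)-H^V(\nu)\qquad\text{for all }\mu\in\PM.
\end{equation}
We may assume that $H^V(\mu)<\infty$. For $t,\eps\in(0,1)$, expand the quadratic form $\E$ and use \eqref{eq:energy}, \eqref{eq:V} and Lemma \ref{lem:comparison}:
\begin{align*}
H^V(\nu)&\leq H^V\big(t\mu^\eps+(1-t)\nu^\eps\big)\\
&=tH^V(\mu^\eps)+(1-t)H^V(\nu^\eps)-\frac{t(1-t)}2\,\E(\mu^\eps-\nu^\eps)\\
&\leq tH^V(\mu)+(1-t)H^V(\nu)+C\eps^2-\frac{t(1-t)}2\,W_1(\mu^\eps,\nu^\eps)^2 .
\end{align*}
Let $\eps\to0$, using \eqref{eq:distance}. Then subtract $H^V(\nu)$, divide by $t$ and let $t\to0$. This proves \eqref{eq:transport}, which shows in particular that $\nu=\mueq$ is the only minimizer.

Now take $\mu=i_n(\vec x)$ and $\eps=n^{-1/d}$. Applying \eqref{eq:transport} to $\mu^\eps$, and then \eqref{eq:empirical} and \eqref{eq:V}, we find
\begin{equation}\label{eq:coercive}
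\frac14W_1(\mu,\nu)^2\leq\frac{\eps^2}2+H^V(\mu^\eps)-H^V(\nu)\leq H_n^V(\vec x)-H^V(\nu)+\eta_n(C).
\end{equation}

It remains to bound $Z_n$. We may assume that $D(\nu\|\sigma)<\infty$, and we write $\nu=p\sigma$. Note that
\[
\int_{M^n}H_n^V\,d\nu^{\otimes n}=H^V(\nu)-\frac{\E(\nu)}{2n}\leq H^V(\nu)+\frac m{2n}.
\]
Restricting the integral that defines $Z_n$ to $\{p>0\}^n$ and applying Jensen's inequality, we get
\[
Z_n\geq\int_{M^n}\exp\Big(-\beta_nH_n^V(\vec x)-\sum_{i=1}^n\log p(x_i)\Big)\,d\nu^{\otimes n}(\vec x)
\geq\exp\Big(-\beta_nH^V(\nu)-\frac{\beta_nm}{2n}-nD(\nu\|\sigma)\Big).
\]
Combine this with \eqref{eq:coercive} and absorb $m/(2n)$ into $\eta_n(C)$. On the event $\{W_1(i_n,\nu)\geq r\}$, the density of $\mathbb P_n$ with respect to $\sigma^{\otimes n}$ is then at most $\exp(-\beta_nr^2/4+nD(\nu\|\sigma)+\beta_n\eta_n(C))$, which proves the theorem.
\end{proof}

\end{document}
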